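# Finite Field-dependent BRST Symmetry of the Thirring Model without Cutoffs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Finite field-dependent BRST (FFBRST) transformations relate the Lorenz and $R_\xi$ gauges of the Thirring model through a Jacobian. We show that, in three Euclidean dimensions, the known construction fails when the cutoffs are removed. The two gauge-fixed measures are mutually singular, and the displacement of the fields produced by the known parameter tends to zero in probability. We then construct a different, explicit parameter. Its series converges absolutely in the continuum and in infinite volume, and it maps the Lorenz-gauge Green functions exactly to those of the $R_\xi$ gauge, at every coupling and flavor number. The convergence is in $L^1$. We prove that no parameter can achieve $L^p$ with $p>1$, and that none can be translation invariant. Finally, we connect the Lorenz gauge to an arbitrary gauge with a finite first moment, and identify the least size of the parameter with a transport distance.

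## I. Introduction

The Thirring model in $2<D<4$ dimensions is a standard testing ground for dynamical fermion mass generation. A Stueckelberg field turns it into a $U(1)$ gauge theory with BRST symmetry [1–3]. The Lorenz gauge is then the simplest covariant choice, while the $R_\xi$ gauge decouples the Stueckelberg field.

Joglekar and Mandal [4] found that a BRST transformation with a finite, field-dependent parameter $\Theta$ can change the gauge. Joglekar [5] treated an arbitrary pair of gauges. Lavrov and Lechtenfeld [6] computed the Jacobian for every $\Theta$ and solved for the parameter that produces a given change of gauge. These results were extended to the Batalin–Vilkovisky formalism [7] and to BRST–antiBRST symmetry [8]. Upadhyay and Ganai [9] applied the method to the Thirring model and related the Lorenz and $R_\xi$ gauges.

These derivations treat the functional integral as a finite-dimensional one. Their parameter contains the exponential of an integral over all space and all momenta, and they do not ask whether it has a limit. The Abelian Green functions themselves cause no difficulty. They obey the Landau–Khalatnikov relations [10], which Sonoda [11] derived with a Stueckelberg field, and they can be written as an integral over intermediate gauges [5]. The question is whether an FFBRST transformation, defined on the fields of the starting gauge, still exists without cutoffs.

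In this paper, we answer this question for $D=3$, the only integer dimension in the range of Ref. [9]. There are three results.

1. An explicit FFBRST transformation connects the two gauges with no ultraviolet or volume cutoff (Theorem 1).
2. The parameter of Refs. [4–7, 9] does not do so. Moreover, every parameter that does must fail to be $L^p$ for $p>1$, and must break translation invariance (Theorem 2).
3. The Lorenz gauge can be connected to any gauge with a finite first moment, linear or not, and the optimal cost is known exactly (Theorem 3).

The Jacobian determines $\Theta$ only up to a BRST-closed term. This freedom is immaterial with a cutoff, but we find that it decides convergence. We use it to change the gauge on one finite block of modes at a time, an idea similar to the Knothe–Rosenblatt construction in transport theory.

The paper is organized as follows. Section II separates the gauge-dependent sector of the model. Section III defines the transformation and its convergence. Section IV connects the Lorenz and $R_\xi$ gauges. Section V proves the restrictions on the parameter, and Section VI treats arbitrary gauges. Section VII concludes.

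## II. Thirring model: BRST symmetry

In this section, we fix the gauge and define the Green functions without cutoff.

The Euclidean action is
$$
S_0=\int d^3x\Big[\bar\psi^a\big(\gamma_\mu(\partial_\mu-ieA_\mu)+m\big)\psi^a+\frac1{2G}(A_\mu-\partial_\mu\sigma)^2\Big].
$$
Here $e=N^{-1/2}$, $G>0$, and $\sigma=\sqrt N\theta$ is the Stueckelberg field. The BRST differential is the left derivation
$$
sA_\mu=\partial_\mu C,\quad s\sigma=C,\quad s\psi=ieC\psi,\quad s\bar\psi=-ieC\bar\psi,\quad s\bar C=iB,\quad sB=sC=0 .
$$

### A. Lorenz and $R_\xi$ gauges

Let $(\cdot,\cdot)$ be the $L^2$ product. Put $K=-\partial^2$ and $u=\xi/G$, with $\xi>0$. For an operator $U\ge0$ define
$$
F_U=-\partial\cdot A+U\sigma,\qquad M_U=K+U,\qquad \Psi_U=\big(\bar C,F_U-\tfrac{i\xi}{2}B\big).
$$
The gauge-fixing action is
$$
s\Psi_U=i(B,F_U)+\tfrac\xi2(B,B)-(\bar C,M_UC).
$$
The Lorenz gauge is $U=0$ and the $R_\xi$ gauge is $U=u$. We label them $L$ and $R$.

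Write $A=A^T+\partial\lambda$ with $\partial\cdot A^T=0$, and put $\varphi=\lambda-\sigma$ and $\psi=e^{ie\lambda}\chi$. Then $s\lambda=C$, while $A^T,\chi,\bar\chi,\varphi$ are invariant. Also
$$
S_0=S_T[A^T,\chi,\bar\chi]+\frac1{2G}(\varphi,K\varphi),\qquad F_U=M_U\lambda-U\varphi .
$$
In a gauge-invariant regularization, expectations therefore factorize into a transverse and a longitudinal part. For example,
$$
\Big\langle\prod_i\psi(x_i)\bar\psi(y_i)\Big\rangle_U
=\Big\langle\prod_i\chi(x_i)\bar\chi(y_i)\Big\rangle_T\,
\big\langle e^{ie\lambda(q)}\big\rangle_U,\qquad q=\sum_i(\delta_{x_i}-\delta_{y_i}).
\tag{1}
$$

The transverse factor contains the whole interaction and is the same in all these gauges. We do not construct its continuum limit. Our parameter for the $R_\xi$ gauge involves only longitudinal fields, so the resulting identity holds with any transverse factor. This may be a regularized one, a given order of the renormalized $1/N$ expansion, or a nonperturbative limit whenever one exists.

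### B. Green functions without cutoff

In the Lorenz gauge $\lambda$ is defined only up to a constant, so we use neutral test functions. Let $\mathcal T$ be the space of real signed measures $f$ with total mass zero and
$$\|f\|=\int(1+|x|)\,|f|(dx)<\infty .$$
It contains the charge distribution $q$ in (1) and the divergence of every Schwartz vector field. For $f\in\mathcal T$,
$$
|\hat f(p)|\le\|f\|\min(1,|p|),\qquad|\nabla\hat f(p)|\le\|f\| .
\tag{2}
$$

The algebra of observables $\mathcal A$ consists of polynomials in $C(f),\bar C(g),B(g)$. Their coefficients are smooth functions of finitely many $\lambda(f),\varphi(g)$, with all derivatives polynomially bounded. Here $f\in\mathcal T$ and $g$ is a Schwartz function. This algebra is stable under $s$. It contains the longitudinal factor of every Green function in which $\sigma$ and $C$ are smeared neutrally and the fermion charge is zero.

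Divide momentum space into shells
$$\Sigma_n=\{2^n\le|p|_\infty<2^{n+1}\},\qquad n\in\mathbb Z,$$
and let $f_n$ be the part of $f$ in $\Sigma_n$. Call $U$ *admissible* if it is real and self-adjoint, satisfies $0\le U\le u$, and commutes with the projections on the shells.

On shell $n$ we have $4^n\le K\le12\cdot4^n$. Since $M_U^{-1}U=1-M_U^{-1}K$, it follows that on this shell
$$
\|M_U^{-1}\|\le4^{-n},\qquad\|M_U^{-1}U\|\le\min(13,\,u4^{-n}).
\tag{3}
$$
The shell has volume $56\cdot8^n$, so (2) gives
$$
a_n(f):=4^{-n}\|f_n\|_2\le c\,2^{-|n|/2}\|f\| .
\tag{4}
$$
Throughout, $c$ denotes constants that depend only on $\xi$ and $G$, unless stated otherwise. In $D$ dimensions the bound in (4) becomes $2^{(D/2-2)n}\min(1,2^n)$, which is summable exactly for $2<D<4$.

Let $\varphi$ be the Gaussian field of covariance $GK^{-1}$, and let $w$ be an independent white noise. After $B$ is integrated out, $F_U$ is distributed as $\sqrt\xi\,w$. The gauge-fixed measure $\mu_U$ is thus the law of $(\lambda,\varphi)$ with
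$$
\lambda(f)=\sqrt\xi\,w(M_U^{-1}f)+\varphi(UM_U^{-1}f).
\tag{5}
$$
Let $E_U$ denote the average over $B,C,\bar C$ at fixed $(\lambda,\varphi)$. Under $E_U$, the field $B$ is Gaussian with mean $-iF_U/\xi$ and covariance $1/\xi$. The ghosts obey Wick's rule with
$$E_U[\bar C(g)C(f)]=(g,M_U^{-1}f).$$
The full expectation is $\langle X\rangle_U=\mu_U(E_U[X])$.

By (5), $\sigma(h)=\sqrt\xi\,w(M_U^{-1}h)-\varphi(KM_U^{-1}h)$. For $h$ in shell $n$ this gives
$$
\|\sigma(h)\|_{L^2(\mu_U)}\le c\,(1+2^n)\,\|M_U^{-1}h\|_2 .
\tag{6}
$$

**Lemma 1.** Let $X\in\mathcal A$.

(i) The norm $\|E_U[X]\|_{L^2(\mu_U)}$ is bounded uniformly over admissible $U$.

(ii) If admissible $U_j$ converge strongly to $U$, then $\langle X\rangle_{U_j}\to\langle X\rangle_U$.

(iii) $\langle sX\rangle_U=0$.

*Proof.* By (3), shell $n$ contributes at most
$$\xi a_n^2+13Gu\,a_n^2=14\,\xi a_n^2$$
to the variance of (5). Also $\|M_U^{-1}f\|_2^2\le\sum_na_n^2$, and $F_U(g)$ has variance $\xi\|g\|_2^2$. Together with (4), these bounds prove (i).

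On each shell, $M_{U_j}^{-1}\to M_U^{-1}$ strongly. Dominated convergence over $n$ then shows that the variables (5) converge in $L^2$ and that the ghost propagators converge. This proves (ii).

For (iii), the only two-point identities to check are
$$
i\langle B(g)\lambda(f)\rangle_U=(g,M_U^{-1}f)=\langle\bar C(g)C(f)\rangle_U,\qquad\langle B\varphi\rangle_U=\langle BB\rangle_U=0 .
$$
They follow from (5) and the definition of $E_U$. Wick's theorem gives (iii) for polynomials. The general case follows because polynomials are dense in Gaussian Sobolev spaces. ∎

## III. Extended BRST transformation

In this section, we treat finitely many modes and then state what convergence means.

For an odd functional $\Theta$ of ghost number $-1$, the FFBRST transformation is $\phi\mapsto\phi+\Theta\,s\phi$. Since $\Theta^2=0$, it acts on observables by
$$O\mapsto O+\Theta\,sO,$$
and it leaves the action invariant. Its Jacobian is $(1+s\Theta)^{-1}$ [6]. It changes $\Psi$ into $\Psi+\Delta$ when
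$$
1+s\Theta=e^{-s\Delta}.
\tag{7}
$$
The solution used in Refs. [4–7, 9], written in Euclidean conventions, is
$$
\Theta^{\rm st}=-\Delta\int_0^1e^{-t\,s\Delta}\,dt .
\tag{8}
$$
We call it the standard parameter. Ref. [9] takes $\Delta=u(\bar C,\sigma)$.

### A. Jacobian for finitely many modes

**Lemma 2.** Let $U$ be admissible and of finite rank, with range in finitely many shells. Put $\Delta=(\bar C,U\sigma)$. Then $\mu_U=\rho_U\,\mu_L$, where
$$
\rho_U=\det(1+K^{-1}U)\,\exp\Big[-\frac1\xi(K\lambda,U\sigma)-\frac1{2\xi}\|U\sigma\|_2^2\Big].
$$
Moreover,
$$
E_L\big[e^{-s\Delta}X\big]=\rho_U\,E_U[X].
\tag{9}
$$

*Proof.* At fixed $\varphi$, the map
$$F_0\mapsto F_U=F_0+U(K^{-1}F_0-\varphi)$$
is affine and changes only finitely many coordinates. Its determinant is $\det(1+K^{-1}U)>0$. Now $F_0/\sqrt\xi$ is white noise under $\mu_L$, and $F_U/\sqrt\xi$ is white noise under $\mu_U$. The finite-dimensional change of variables formula gives $\rho_U$.

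Next, $s\Delta=i(B,U\sigma)-(\bar C,UC)$. In $E_L[e^{-s\Delta}X]$, the first term shifts the mean of $B$ by $-iU\sigma/\xi$ and produces the exponential in $\rho_U$. The second term replaces $K^{-1}$ by $M_U^{-1}$ in the ghost propagator and produces the determinant. ∎

### B. Parameters with infinitely many modes

Let $\Theta=\sum_j\Theta_j$, where each term contains finitely many modes of $B,C,\bar C$. We say that $\Theta$ *converges on $X$* if
$$
\sum_j\big\|E_L[\Theta_jX]\big\|_{L^1(\mu_L)}<\infty .
\tag{10}
$$
Then $E_L[\Theta X]$ is an integrable function of the Lorenz-gauge fields, and $\langle\Theta X\rangle_L$ is its integral.

The averaged displacement of $\lambda(f)$ is
$$v(f)=E_L[\Theta\,C(f)].$$
We call $v$ the *flux* of $\Theta$. Suppose that $\Theta$ connects the two gauges, and let $O$ be a bounded smooth function, with bounded derivatives, of finitely many $\lambda(f_i)$ and $\varphi(g_l)$. Then
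$$
\mu_R(O)-\mu_L(O)=\sum_i\mu_L\Big(v(f_i)\,\frac{\partial O}{\partial\lambda(f_i)}\Big).
\tag{11}
$$
A *connecting flux* is any continuous linear map $v:\mathcal T\to L^1(\mu_L)$ that satisfies (11). This notion does not depend on how $\Theta$ is regularized or summed.

## IV. Connection of Lorenz gauge to $R_\xi$ gauge

In this section, we construct a convergent parameter.

For $k\ge0$, the shell $\Sigma_n$ is, up to a null set, a union of dyadic cubes of side $2^{n-k}$. Let $P_{n,k}$ replace $\hat f$ by its average on each of these cubes, and by zero outside $\Sigma_n$. This is a real orthogonal projection of finite rank. Put
$$P_{n,-1}=0,\qquad Q_{n,k}=P_{n,k}-P_{n,k-1}.$$
The $Q_{n,k}$ are mutually orthogonal projections, and their sum is $1$. List them as $Q_1,Q_2,\dots$ by increasing $\max(|n|,k)$, breaking ties by increasing $k$.

Define $\Delta_j=u(\bar C,Q_j\sigma)$ and
$$
\boxed{\ \Theta=\sum_{j\ge1}\Theta_j,\qquad
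\Theta_j=-\Delta_j\int_0^1\exp\Big(-\sum_{i<j}s\Delta_i-t\,s\Delta_j\Big)dt\ }
\tag{12}
$$
The terms $s\Theta_j$ telescope, so
$$
1+s\sum_{j\le J}\Theta_j=\exp\Big(-s\sum_{j\le J}\Delta_j\Big).
$$
Each partial sum is therefore an FFBRST parameter. It solves (7) and has the same Jacobian as the standard parameter with the same cutoff. By the composition law of Ref. [7], it describes the ordered product of the standard transformations for the individual blocks.

**Theorem 1.** For all $\xi,G>0$, the series (12) converges on every $X\in\mathcal A$. For every $O\in\mathcal A$,
$$
\langle O\rangle_R=\langle O+\Theta\,sO\rangle_L .
\tag{13}
$$
The flux satisfies $\|v(f)\|_{L^1(\mu_L)}\le c\|f\|$. For $J\geq1$, the terms with $\max(|n|,k)>J$ contribute at most $c_X\,J\,2^{-J/2}$ to (10).

*Proof.* For $0\le t\le1$ put
$$U_{j,t}=u(Q_1+\dots+Q_{j-1}+tQ_j).$$
These operators satisfy the hypotheses of Lemma 2.

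*Step 1: one block.* By (9), $\langle O\rangle_{U_{j,t}}$ is the Lorenz-gauge expectation of $O$ times the exponential in (12). Differentiating in $t$ and using Lemma 1(iii), we get
$$
\frac d{dt}\langle O\rangle_{U_{j,t}}=-\langle(s\Delta_j)\,O\rangle_{U_{j,t}}=-\langle\Delta_j\,sO\rangle_{U_{j,t}} .
$$
By (9), the differentiated integrand has $L^1(\mu_L)$ norm bounded in $t$, which justifies this step. Integration gives
$$
\langle\Theta_j\,sO\rangle_L=\langle O\rangle_{U_{j,1}}-\langle O\rangle_{U_{j,0}} .
\tag{14}
$$

*Step 2: reduction to a Gaussian estimate.* Since $\rho_U\mu_L=\mu_U$, equation (9) gives
$$
\|E_L[\Theta_jX]\|_{L^1(\mu_L)}\le\int_0^1\big\|E_{U_{j,t}}[\Delta_jX]\big\|_{L^1(\mu_{U_{j,t}})}\,dt .
$$
The density has disappeared from the bound. This is where the $L^1$ norm is needed.

Take $X$ to be a monomial in the ghosts. The antighost in $\Delta_j$ contracts with one of the factors $C(f)$ of $X$. The contraction yields $\sigma(uQ_jM^{-1}f)$, with $M=M_{U_{j,t}}$, multiplied by the average of the remaining factors. That average is bounded in $L^2$ by Lemma 1(i). By the Cauchy–Schwarz inequality, it suffices to sum
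$$
T_j(f)=\int_0^1\big\|\sigma(uQ_jM^{-1}f)\big\|_{L^2(\mu_{U_{j,t}})}\,dt .
$$

*Step 3: the estimate.* Let $Q=Q_j=Q_{n,k}$ and $P=P_{n,k-1}$. On shell $n$ we have $U=U_{j,t}=u(P+tQ)$. Since $tuQ=UQ$, (3) gives
$$
\|M^{-1}uQ\|\le\min(13/t,\ u4^{-n}).
\tag{15}
$$
Let $L_n$ be the integral of the right side over $0<t<1$. Then $L_n\le u4^{-n}$ for $n\ge0$, and $L_n\le c(1+|n|)$ for $n<0$.

Put $r=(K+u)^{-1}f_n$. The resolvent identity reads
$$M^{-1}f_n=r+M^{-1}(u-U)r .$$
On shell $n$, both $Q$ and $u-U$ annihilate the range of $P$. Hence
$$
\|QM^{-1}f\|_2\le(1+u4^{-n})\,\|(1-P)r\|_2 .
$$
On $\Sigma_n$ we have $p^2+u\ge4^n+u$. With (2), this gives
$$
(1+u4^{-n})|\hat r|\le4^{-n}\|f\|\min(1,|p|),\qquad
(1+u4^{-n})|\nabla\hat r|\le3\cdot4^{-n}\|f\| .
$$
For $k=0$ we use the first bound. For $k\ge1$ we also use the second on each cube of side $2^{n-k+1}$. Multiplying by the square root of the volume of the shell, we obtain in both cases
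$$
\|QM^{-1}f\|_2\le c\,2^{-n/2}\min(1,2^{n-k})\,\|f\| .
\tag{16}
$$
Equations (6), (15) and (16) now give
$$
T_j(f)\le c\,(1+2^n)\,L_n\,2^{-n/2}\min(1,2^{n-k})\,\|f\| .
\tag{17}
$$
The sum of (17) over $k$ is at most
$$
c(n+2)\,2^{-3n/2}\|f\|\quad(n\ge0),\qquad c(1+|n|)\,2^{-|n|/2}\|f\|\quad(n<0).
$$
Both bounds are summable over $n$. This proves convergence and the bound on the flux.

The shells with $|n|>J$ contribute $O(J2^{-J/2})$. The terms with $|n|\le J<k$ contribute $O(2^{-J})$. This proves the bound on the remainder.

*Step 4: the limit.* The sum of (14) over $j\le J$ equals $\langle O\rangle_{U_{J,1}}-\langle O\rangle_L$. Since $U_{J,1}\to u$ strongly, Lemma 1(ii) gives (13). ∎

Multiplying (13) by any transverse factor gives the corresponding identity in the interacting model. For the fermion propagator it reads
$$
\langle\psi(x)\bar\psi(y)\rangle_R=\big\langle\big(1+ie\,\Theta\,[C(x)-C(y)]\big)\,\psi(x)\bar\psi(y)\big\rangle_L .
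$$

## V. Restrictions on the parameter

In this section, we show that the standard parameter fails, and that the integrability in Theorem 1 cannot be raised to any $L^p$.

Let $P_J=Q_1+\dots+Q_J$. Let $v_J^{\rm st}$ be the flux of (8) with $\Delta=u(\bar C,P_J\sigma)$.

**Theorem 2.**

(a) The measures $\mu_L$ and $\mu_R$ are mutually singular, even when restricted to the fields in a unit cube.

(b) As $J\to\infty$, the Jacobian factor $\rho_{uP_J}$ tends to zero in $\mu_L$-probability. So does $v_J^{\rm st}(f)$, for every $f\in\mathcal T$.

(c) For every connecting flux $v$ and every $p>1$, there is a smooth $f\in\mathcal T$ supported in $[0,1]^3$ with $v(f)\notin L^p(\mu_L)$.

(d) No connecting flux is covariant under the translations by $\mathbb Z^3$.

*Proof.* We first construct an observable that distinguishes the gauges.

Fix a real $g\in C_c^\infty((0,1)^3)$ with $\|g\|_2=1$, and put $\beta=\|\nabla g\|_2$. Constants in this proof may depend on $g$. For $0<\ell\le1$ and $a\in\{0,\dots,n-1\}^3$, let $g_a(x)=\ell^{-3/2}g(x/\ell-a)$. Define
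$$
Y_a=\frac{\lambda(Kg_a)}{\sqrt\xi},\qquad
W_a=\frac{\ell\,\varphi(Kg_a)}{\beta\sqrt G},\qquad
Z=\frac1{n^3}\sum_a\sin Y_a\,\sin W_a .
$$
The supports of the $g_a$ are disjoint. Under $\mu_L$, all the $Y_a$ and $W_a$ are therefore independent standard normal variables. Hoeffding's inequality gives
$$
\mu_L(Z\ge\epsilon)\le e^{-n^3\epsilon^2/2}.
\tag{18}
$$

Now consider $\mu_{tu}$ with $0<t\le1$. The $W_a$ are still independent standard normal variables. By (5), the field $K\lambda/\sqrt\xi$ has covariance
$$K(K+t^2u)(K+tu)^{-2}\le1 .$$
The joint covariance matrix of $(Y,W)$ is thus at most $2$. Since $|\nabla Z|^2\le n^{-3}$, the Gaussian Poincaré inequality bounds the variance of $Z$ by $2n^{-3}$.

By (5) and scaling,
$$
\kappa:=\operatorname{Cov}(Y_a,W_a)=\frac{t\ell\sqrt u}{\beta}\big(g,K(K+\ell^2tu)^{-1}g\big)\ge\frac{t\ell\sqrt u}{\beta}\big(g,K(K+u)^{-1}g\big).
$$
The mean of $\sin Y_a\sin W_a$ is $\exp[-(\operatorname{Var}Y_a+1)/2]\sinh\kappa$, which is at least $\kappa/3$. Hence there is a $\delta>0$, independent of $n,\ell,t$, such that
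$$
\mu_{tu}(Z)\ge3\delta t\ell,\qquad\operatorname{Var}_{\mu_{tu}}Z\le2n^{-3}.
\tag{19}
$$

*(a)* Take $\ell=1/n$ and $t=1$, so that all the $g_a$ lie in the unit cube. By (18), (19) and Chebyshev's inequality, the event $Z\ge\delta\ell$ has probability tending to $0$ under $\mu_L$ and to $1$ under $\mu_R$. This proves mutual singularity.

*(b)* Take $\ell=1$ and $\mathcal E_n=\{Z\ge1/n\}$. Then $\mu_L(\mathcal E_n)\le e^{-n/2}$. For fixed $t>0$, Lemma 1(ii) gives
$$
\limsup_J\mu_{tuP_J}(\mathcal E_n^c)\le\mu_{tu}(Z\le1/n)=:\eta_n(t).
$$
By (19), $\eta_n(t)\to0$ as $n\to\infty$. The claim about the Jacobian follows from
$$
\mu_L\big(\min(1,\rho_{uP_J})\big)\le\mu_L(\mathcal E_n)+\mu_{uP_J}(\mathcal E_n^c).
$$

By (9), the flux of the standard parameter is
$$
v_J^{\rm st}(f)=-\int_0^1\rho_{tuP_J}\;\sigma\big(uP_JM_{tuP_J}^{-1}f\big)\,dt .
$$
By (3), (4) and (6), the $L^2(\mu_{tuP_J})$ norm of the last factor is at most
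$$
b(t)=c\,\|f\|\sum_{i\in\mathbb Z}(1+2^i)\min(13/t,\,u4^{-i})\,2^{-|i|/2}.
$$
This function is independent of $J$, and it is integrable by the bounds on $L_i$. The Cauchy–Schwarz and Markov inequalities give, for every $\epsilon>0$,
$$
\limsup_J\mu_L\big(|v_J^{\rm st}(f)|>\epsilon\big)\le e^{-n/2}+\frac1\epsilon\int_0^1b(t)\sqrt{\eta_n(t)}\,dt .
$$
The right side tends to zero as $n\to\infty$, by dominated convergence.

*(c) and (d).* Choose a smooth $h$ with $h=0$ on $(-\infty,1]$, $h=1$ on $[2,\infty)$, $0\le h\le1$ and $|h'|\le2$. Insert $O=h(Z/\delta\ell)$ into (11). If $n^3\ell^2\to\infty$, the left side tends to $1$ by (18) and (19). Therefore
$$
1-o(1)\le\frac2{\delta\ell\sqrt\xi}\,\max_a\mu_L\big(|v(Kg_a)|\,\mathbf 1_{\{Z\ge\delta\ell\}}\big).
\tag{20}
$$

Suppose that $v$ maps all smooth neutral functions supported in $[0,1]^3$ into $L^p$. By the closed graph theorem, $\|v(f)\|_{L^p}\le c'\|f\|_{C^k}$ on these functions, for some $k$ and $c'$. Take $\ell=1/n$, so that $\|Kg_a\|_{C^k}=O(n^{k+7/2})$. By Hölder's inequality and (18), the right side of (20) is
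$$O\big(n^{k+9/2}\,e^{-(1-1/p)\delta^2n/2}\big).$$
This tends to zero, a contradiction that proves (c).

Suppose instead that $v$ is translation covariant, and take $\ell=1$. The variables $v(Kg_a)$ are then identically distributed under $\mu_L$, hence uniformly integrable. By (18), the right side of (20) again tends to zero. This proves (d). ∎

Part (b) shows that the standard parameter cannot converge in $L^1$ to a connecting flux. Any such limit would be zero, while $\mu_R\ne\mu_L$. The partial sums of (12) have the same degenerating Jacobians, and yet they converge. The transformation thus survives the removal of the cutoffs although its Jacobian does not.

## VI. Connection of Lorenz gauge to an arbitrary gauge

In this section, we allow a general target gauge and determine the least size of the parameter.

Let $\mathcal Y$ be the separable Banach space of continuous functions with $\lambda(0)=0$ and $\lambda(x)=o(|x|)$ at infinity. Its norm is $\sup_x|\lambda(x)|/(1+|x|)$, and its dual is identified with $\mathcal T$.

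In the Lorenz gauge, $\lambda(x)-\lambda(y)$ has variance $\xi|x-y|/4\pi$. So $\lambda$ is Lévy's Brownian field, and its law $\gamma$ is carried by $\mathcal Y$. The Cameron–Martin space of $\gamma$ contains all $C_c^\infty$ functions that vanish at $0$. These are dense in $\mathcal Y$, so $\gamma$ has full support.

Let $z=(A^T,\varphi)$ label the gauge orbits, and let $\pi$ be any probability measure on a standard Borel space of such labels. By a *gauge* we mean a probability law $\nu_z$ of $\lambda$ on each orbit, measurable in $z$, with
$$\iint\|\lambda\|_{\mathcal Y}\,\nu_z(d\lambda)\,\pi(dz)<\infty .$$
This includes the Landau gauge $\nu_z=\delta_0$, every other value of $\xi$, and the $R_\xi$ gauge. It also includes any nonlinear or nonlocal condition whose solution has a finite mean norm. Put
$$
W=\int W_1(\gamma,\nu_z)\,\pi(dz),
$$
where $W_1$ is the Kantorovich–Rubinstein distance on $\mathcal Y$.

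We use observables of the form $O=b(z)\,h(\lambda(f_1),\dots,\lambda(f_r))$. Here $b$ is bounded and measurable, and $h$ is smooth and bounded with bounded derivatives.

**Theorem 3.** For every gauge $\nu$ and every $\epsilon>0$, there is a parameter $\Theta=\sum_j\Theta_j$ that converges on $sO$ in $L^1(\pi\otimes\gamma)$ and satisfies
$$
\iint O\,d\nu_z\,d\pi=\iint E_L[O+\Theta\,sO]\,d\gamma\,d\pi
\tag{21}
$$
for all these $O$. Its flux is a $\mathcal Y$-valued function with $\|v\|_{L^1(\pi\otimes\gamma;\mathcal Y)}\le W+\epsilon$. Conversely, every flux in this space that satisfies (21) has norm at least $W$.

The relation between least flux and transport cost goes back to Beckmann [12]; see Ref. [13] for integrable vector fields in finite dimensions. Riabov [14] proved it on Wiener space for the Cameron–Martin cost, when the difference of the two measures has an $L^2$ density. That hypothesis fails for our two gauges by Theorem 2(a). Gaussian methods for the related Lipschitz-free spaces over Banach spaces appear in Ref. [15]. We claim no priority for the underlying transport identity. We give a proof because we need its realization by finite-mode BRST parameters that depend measurably on the orbit.

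*Proof.* We use the Karhunen–Loève expansion [16, Secs. 3.5–3.6]. There is an orthonormal Cameron–Martin basis $(e_k)$ with dense span in $\mathcal Y$, and there are continuous projections $\Pi_k$ onto $\operatorname{span}(e_1,\dots,e_k)$. For $X\sim\gamma$, the coordinates are independent standard normal variables, $\Pi_kX$ is independent of $X-\Pi_kX$, and $\mathbb E\|X-\Pi_kX\|\to0$.

Optimal couplings can be chosen measurably in $z$ [17, Cor. 5.22]. Hence there is a triple $(z,X,X')$ such that $(z,X)\sim\pi\otimes\gamma$, the conditional law of $X'$ is $\nu_z$, and $\mathbb E\|X'-X\|=W$. Let $X''\sim\gamma$ be independent of this triple.

Put $\Lambda_0=X$. For $j\ge1$, choose increasing integers $k_j$, numbers $\eta_j>0$, and simple functions $X_j'$ of $X'$ with values in $V_j=\operatorname{span}(e_1,\dots,e_{k_j})$. We can choose them so that
$$
\Lambda_j=X_j'+(X-\Pi_{k_j}X)+\eta_j\Pi_{k_j}X''
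$$
satisfies $\mathbb E\|\Lambda_j-X'\|\le\epsilon2^{-j-1}$. Then $\Lambda_j-\Lambda_{j-1}\in V_j$ and
$$\sum_j\mathbb E\|\Lambda_j-\Lambda_{j-1}\|\le W+\epsilon .$$

For $0<t\le1$ put $\Lambda_{j,t}=(1-t)\Lambda_{j-1}+t\Lambda_j$. Its component in $\ker\Pi_{k_j}$ equals that of $X$. Given $(z,X,X')$, its component in $V_j$ is a nondegenerate Gaussian. By Fubini's theorem, the law of $(z,\Lambda_{j,t})$ is absolutely continuous with respect to $\pi\otimes\gamma$.

The $V_j$-valued measure
$$
S\mapsto\int_0^1\mathbb E\big[(\Lambda_j-\Lambda_{j-1})\,\mathbf 1_S(z,\Lambda_{j,t})\big]\,dt
$$
therefore has a density $v_j$, with $\|v_j\|_{L^1}\le\mathbb E\|\Lambda_j-\Lambda_{j-1}\|$. The fundamental theorem of calculus gives
$$
\mathbb E\,O(z,\Lambda_j)-\mathbb E\,O(z,\Lambda_{j-1})=\iint D_\lambda O\cdot v_j\,d\gamma\,d\pi .
$$

Define $\Theta_j=\bar C(Kv_j)$. It contains finitely many antighost modes, since $Ke_k\in L^2$. It satisfies
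$$E_L[\Theta_jC(f)]=(Kv_j,K^{-1}f)=f(v_j).$$
Summing over $j$ proves (21), with $v=\sum_jv_j$.

For the converse, we use the duality $W_1(\gamma,\nu_z)=\sup_H[\nu_z(H)-\gamma(H)]$ over 1-Lipschitz functions $H$ [17, Thm. 5.10]. A countable family of bounded smooth cylinder functions suffices for this supremum. Indeed, $H(y)=\inf_i[H(y_i)+\|y-y_i\|]$ for a dense sequence $(y_i)$, and the norm is a supremum of countably many functionals. Truncating the infimum and the supremum, taking rational constants, bounding and mollifying gives the family. The first moments justify the limits.

Since $b$ is arbitrary, (21) holds for almost every $z$ simultaneously on this family. Hence $W_1(\gamma,\nu_z)\le\int\|v\|\,d\gamma$ for almost every $z$. Integration over $z$ completes the proof. ∎

For each observable, the identity holds on almost every orbit separately. It may therefore be multiplied by the fermion determinant and by the propagators of $\chi$, whenever the resulting integrals converge. No positivity of the determinant is needed.

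## VII. Conclusion

We have shown that the FFBRST connection between the Lorenz and $R_\xi$ gauges of the three-dimensional Thirring model holds with no ultraviolet or volume cutoff in the gauge-dependent sector, provided that the parameter is chosen correctly. The standard parameter degenerates together with its Jacobian. The ordered parameter (12) has the same Jacobian at each finite stage, converges absolutely, and reproduces the $R_\xi$ Green functions exactly.

Its lack of higher integrability and of translation invariance is shared by every parameter that connects the two gauges. For a general target gauge, the infimum of the size of the parameter is the transport distance along the gauge orbits.

The transverse sector enters only as a common factor, and its nonperturbative continuum limit is not addressed here. The ordered formula (12) makes sense algebraically in non-Abelian theories as well. Its convergence there would require estimates on a field-dependent ghost propagator, and remains open.
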